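\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist{itemsep=0.25em,topsep=0.4em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\numberwithin{equation}{section}

\title{\textbf{Almost quarter-pinched biorthogonal curvature on sphere bundles and under surgery}}
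\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $\delta<1/4$ the manifold $S^2\times T^2$ has a metric
whose biorthogonal curvature is positive and pointwise $\delta$-pinched. So does
every $S^2$- or $\RP^2$-bundle over a closed surface, and on each of these
manifolds the constant $1/4$ is optimal. More generally, any pointwise bound
$s>F(W)$ on the Weyl curvature that holds for the Fubini--Study metric is
preserved by surgeries of codimension at least three. For convex $F$ this yields
a dichotomy: either the bound implies positive isotropic curvature, or it allows
every finitely presented fundamental group.
\end{abstract}

\section{Introduction}\label{sec:introduction}

On a Riemannian four-manifold $(M,g)$, each tangent two-plane $\sigma$ has an
orthogonal two-plane $\sigma^\perp$. The mean of their sectional curvatures is
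the \emph{biorthogonal curvature} of $\sigma$. We write
\[
 K_g^\perp(\sigma)=\tfrac12\bigl(K_g(\sigma)+K_g(\sigma^\perp)\bigr),\qquad
 k_g(p)=\min_{\sigma\subset T_pM}K_g^\perp(\sigma),\qquad
 \bar k_g(p)=\max_{\sigma\subset T_pM}K_g^\perp(\sigma).
\]
The scalar curvature $s_g$ satisfies $k_g\le s_g/12\le\bar k_g$. We call the
biorthogonal curvature \emph{$\delta$-pinched} if $k_g>0$ and
$k_g\ge\delta\bar k_g$ at each point. Pinching is always meant in this pointwise
sense. The Fubini--Study metric on $\CP^2$ has $k=1$, $\bar k=4$ and $s=24$.

Pinching as good as that of $\CP^2$ is very restrictive. Seaman~\cite{Seaman91}
observed that strict quarter-pinching of $K^\perp$ implies positive isotropic
curvature. Costa and Ribeiro~\cite{CR14} classified the closed manifolds with
$k_g\ge s_g/24>0$, and Cao and Li~\cite{CaoLi} recently completed the
classification under the weaker assumption $\bar k_g\le s_g/6$. By these results
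and the theorem of Chen, Tang and Zhu~\cite{CTZ}, a closed manifold with
$\frac14$-pinched biorthogonal curvature has virtually free fundamental group.

Positivity alone is much more flexible. Bettiol~\cite{Bettiol14,Bettiol17}
obtained $k_g>0$ on $S^2\times S^2$ and on connected sums, and asked about
$S^2\times T^2$ and about arbitrary fundamental groups. Chen and Zhang answered
both questions. In~\cite{CZ1} they constructed metrics with $k_g>0$ on
$S^2\times T^2$ and on all oriented $S^2$-bundles over closed oriented surfaces.
In~\cite{CZ2} they proved that the class of closed oriented four-manifolds
admitting $k_g>0$ is closed under surgery on circles, and hence realizes every
finitely presented group. Their theorems give no pinching constant close to
$1/4$, so the threshold between the rigid and the flexible behavior remains to be
located.

\begin{problem}
For which $\delta$ does $S^2\times T^2$ admit $\delta$-pinched biorthogonal
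curvature? For which $\delta$ does every finitely presented group occur as the
fundamental group of a closed manifold with such a metric?
\end{problem}

The product $S^2\times\R^2$ shows where the difficulty lies. It has $k=0$ and
$\bar k=1/2$, so metrics close to the round--flat product on $S^2\times T^2$,
such as the explicit family in~\cite{CZ1}, have pinching close to zero. The same
product is the model for surgery on a circle. For $\delta>0$ its curvature tensor
is not even in the closure of the $\delta$-pinched cone, whereas Hoelzel's surgery
criterion~\cite{Hoelzel} needs it in the interior. We prove that nevertheless both
questions have the answer $\delta<1/4$.

\subsection{Optimal pinching on sphere bundles}

In the first theorem, neither the base nor the bundle has to be orientable.

\begin{theorem}\label{thm:main}
Let $M$ be the total space of a smooth $S^2$-bundle or $\RP^2$-bundle over a
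closed connected surface, for instance $M=S^2\times T^2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $0<\eps<1/24$ there is a metric $g$ on $M$ with
\begin{equation}\label{eq:main}
 k_g>\Bigl(\frac14-\eps\Bigr)\bar k_g>0
 \qquad\text{and}\qquad
 k_g>\Bigl(\frac1{24}-\eps\Bigr)s_g
\end{equation}
at every point. It can be taken invariant under an effective fiberwise circle
action. For an oriented $S^2$-bundle, the fixed points of this action form two
disjoint sections.
\item No metric on $M$ with $k_g>0$ satisfies $k_g\ge\bar k_g/4$ everywhere, and
none satisfies $k_g\ge s_g/24$ everywhere.
\end{enumerate}
\end{theorem}

Part (1) strengthens the existence theorems of~\cite{CZ1}. Part (2) is a known
consequence of the Bochner formula, and it shows that both constants
in~\eqref{eq:main} are best possible on each of these manifolds.

\subsection{Surgery and fundamental groups}

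The inequalities~\eqref{eq:main} bound the Weyl tensor $W_g$ in terms of $s_g$,
and our method applies to all bounds of this kind. By a \emph{weight} we mean a
continuous $O(4)$-invariant function $F\ge0$ on the space of algebraic Weyl
tensors of $\R^4$ such that $F(cW)=cF(W)$ for $c\ge0$. Put
\[
 s^F_g=s_g-F(W_g).
\]
Such modified scalar curvatures were studied by Gursky and LeBrun~\cite{GL98} and
by Chen and Zhu~\cite{ChenZhu}. We call $F$ \emph{admissible} if the
Fubini--Study metric has $s^F>0$. Each of the conditions
\[
 k_g>0,\qquad k_g>\bigl(\tfrac14-\eps\bigr)\bar k_g,\qquad
 k_g>\bigl(\tfrac1{24}-\eps\bigr)s_g,\qquad
 \bar k_g<\bigl(\tfrac16+\eps\bigr)s_g
\]
has the form $s^F_g>0$ for an admissible convex weight, and the maximum of finitely
many admissible weights is admissible.

\begin{theorem}\label{thm:surgery}
Let $F$ be an admissible weight and let $(M,g)$ be a Riemannian four-manifold
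without boundary with $s^F_g>0$. Let $M'$ be obtained by surgery on an embedded
$S^0$ or $S^1$ with an arbitrary normal framing, and let $U$ be a neighborhood of
this sphere. Then $M'$ has a metric with $s^F>0$ that equals $g$ outside $U$.
\end{theorem}

The case $F=0$ is the four-dimensional surgery theorem of
Gromov--Lawson~\cite{GL80} and Schoen--Yau~\cite{SY79}. Stability under connected
sums is known in general~\cite{Hoelzel,ChenZhu}, so the new case is that of
circles. For the condition $k_g>0$ we recover \cite[Theorem~1.4]{CZ2}, without
orientability and in a local form that is expressly not claimed there. For convex
weights, admissibility is also necessary.

\begin{theorem}\label{thm:dichotomy}
For a convex weight $F$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F$ is admissible.
\item The class of closed four-manifolds admitting $s^F>0$ is closed under
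surgeries of codimension at least three.
\item Every finitely presented group is the fundamental group of a closed oriented
four-manifold with $s^F>0$.
\item $S^2\times T^2$ admits a metric with $s^F>0$.
\end{enumerate}
If these fail, every metric with $s^F>0$ has positive isotropic curvature.
\end{theorem}

\begin{corollary}\label{cor:groups}
For $\delta<1/4$, every finitely presented group is the fundamental group of a
closed oriented four-manifold with $\delta$-pinched biorthogonal curvature. For
$\delta\ge1/4$, only virtually free groups occur.
\end{corollary}

Our starting point is the product of the unit sphere with a hyperbolic surface
with cusps, which has $s=0$ and $W=0$. We close each cusp with a copy of
$S^2\times D^2$ that contains two small Taub--NUT regions of opposite orientations.
The Weyl tensor of the Taub--NUT metric is a positive multiple of that of $\CP^2$,
and this is where admissibility enters. Elsewhere, the Weyl tensor is as small as
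we wish.

Several ingredients come from earlier work. Twisting the sphere fibers and then
correcting conformally is the strategy of~\cite{CZ1,CZ2}, with a different twist.
The Taub--NUT metric and the ansatz we use for it are due to Hawking and
Gibbons~\cite{Hawking,GH}, and its conformally K\"ahler structure is classical;
see~\cite{Derdzinski,ACG}. A pair of opposite nuts on $S^2\times\R^2$ occurs in the
Kaluza--Klein dipole of Gross and Perry~\cite{GP}. Foscolo~\cite{Foscolo} glued
Taub--NUT regions into collapsed circle bundles to construct K3 metrics. The use of
Green's functions in surgery goes back to~\cite{SY79}, and products of spheres with
hyperbolic spaces are the surgery models in~\cite{ADH}.

Section~\ref{sec:preliminaries} collects the curvature identities.
Section~\ref{sec:cusp} contains the filling of a cusp, from which we deduce
Theorem~\ref{thm:main} in Section~\ref{sec:bundles} and the remaining results in
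Section~\ref{sec:surgery}. The curvature of the Taub--NUT metric is computed in
Appendix~\ref{app:taubnut}, and two elementary gluing lemmas are proved in
Appendix~\ref{app:gluing}.

\section{Curvature identities and model metrics}\label{sec:preliminaries}

All metrics are smooth, and $\Delta=\operatorname{tr}\nabla^2$. We write $g_E$ for
the Euclidean metric and $g_S$ for the metric of the unit sphere
$S^2=\{(w,z)\in\C\times\R:|w|^2+z^2=1\}$. Put $R_\theta(w,z)=(e^{i\theta}w,z)$,
and let $G\cong SO(2)\times\{\pm1\}$ be the abelian group generated by these
rotations and the antipodal map. We fix two smooth functions on $\R$:
\begin{itemize}
\item a cutoff $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to
$0$ on $[1,\infty)$;
\item a concave function $\vartheta$ with $\vartheta(t)=t$ for $t\le-1$ and
$\vartheta(t)=0$ for $t\ge1$.
\end{itemize}

\subsection{The Hodge decomposition and pinching}

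Given a local orientation, $W$ splits into trace-free self-adjoint operators
$W_\pm$ on $\Lambda^\pm$. Define convex weights by
\[
 F_{\min}(W)=-\tfrac12\bigl(\lambda_{\min}(W_+)+\lambda_{\min}(W_-)\bigr),\qquad
 F_{\max}(W)=\tfrac12\bigl(\lambda_{\max}(W_+)+\lambda_{\max}(W_-)\bigr).
\]
The standard formulas for the extrema of $K^\perp$, see~\cite[Section~2]{CR14}, are
\begin{equation}\label{eq:extrema}
 k_g=\frac{s_g}{12}-F_{\min}(W_g),\qquad
 \bar k_g=\frac{s_g}{12}+F_{\max}(W_g).
\end{equation}
Hence, for $0\le\delta<1$ and $0\le\delta'<1/12$, the inequalities
$k_g>\delta\bar k_g$ and $k_g>\delta's_g$ are equivalent to $s_g^F>0$ for the
weights
\begin{equation}\label{eq:weights}
 F=\frac{12}{1-\delta}\bigl(F_{\min}+\delta F_{\max}\bigr)
 \qquad\text{and}\qquad
 F=\frac{12}{1-12\delta'}\,F_{\min},
\end{equation}
respectively. Both inequalities imply $s_g>0$ and $k_g>0$.

The Weyl tensor $W_{FS}$ of the Fubini--Study metric has $W_-=0$, and $W_+$ has
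eigenvalues $4,-2,-2$. For a weight $F$ put $\tau=F(W_{FS})/24$, so that $F$ is
admissible exactly when $\tau<1$. For the weights~\eqref{eq:weights} this means
$\delta<1/4$ and $\delta'<1/24$. If one half of a Weyl tensor $W$ vanishes and the
other has eigenvalues $\lambda,-\lambda/2,-\lambda/2$ with $\lambda\ge0$, then $W$
is $O(4)$-conjugate to $\frac\lambda4W_{FS}$, and therefore
\begin{equation}\label{eq:tau}
 F(W)=6\tau\lambda.
\end{equation}

The next lemma is well known; compare~\cite{Seaman91,CR14,CaoLi}.

\begin{lemma}\label{lem:endpoint}
Each of the inequalities $k_g\ge\bar k_g/4$ and $k_g\ge s_g/24$ implies
$\bar k_g\le s_g/6$. A closed connected oriented four-manifold with indefinite
intersection form has no metric with $\bar k_g\le s_g/6$ and $s_g>0$.
\end{lemma}

\begin{proof}
As $W_\pm$ are trace-free, $F_{\max}\le2F_{\min}$. By~\eqref{eq:extrema}, the two
inequalities read $s_g\ge16F_{\min}+4F_{\max}$ and $s_g\ge24F_{\min}$. Each gives
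$s_g\ge12F_{\max}$, which is the same as $\bar k_g\le s_g/6$ and as
\begin{equation}\label{eq:sum}
 \lambda_{\max}(W_+)+\lambda_{\max}(W_-)\le s_g/6.
\end{equation}
If the intersection form is indefinite, there are nonzero harmonic sections
$\omega_\pm$ of $\Lambda^\pm$. They satisfy
\[
 0=\int_M|\nabla\omega_\pm|^2+
 \bigl\langle\bigl(\tfrac13s_g-2W_\pm\bigr)\omega_\pm,\omega_\pm\bigr\rangle .
\]
Under~\eqref{eq:sum} both terms are nonnegative. Thus $\omega_\pm$ are parallel and
$\lambda_{\max}(W_\pm)=s_g/6$ everywhere. This contradicts~\eqref{eq:sum} if $s_g>0$.
\end{proof}

\subsection{Conformal transformations}

For $u>0$, the Weyl operator of $u^2g$ is $u^{-2}W_g$. With the conformal law for
scalar curvature~\cite[Theorem~1.159]{Besse}, this gives
\begin{equation}\label{eq:conformal}
 s^F_{u^2g}=u^{-3}L_gu,\qquad\text{where}\qquad L_g=-6\Delta_g+s^F_g.
\end{equation}
In particular, if $s_g=0$ and $W_g=0$, then $s^F_{u^2g}\ge0$ if and only if $u$ is
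superharmonic. This applies to flat metrics and to the product of $g_S$ with a
metric of curvature $-1$. The two cases are related by
\begin{equation}\label{eq:flat}
 g_S+\frac{d\rho^2+dt^2}{\rho^2}=\frac{g_E+dt^2}{\rho^2},
\end{equation}
where $(p,\rho)\in S^2\times(0,\infty)$ is identified with $X=\rho p\in\R^3$.

\begin{lemma}\label{lem:strict}
Let $(M,g)$ be connected and without boundary, with $s^F_g\ge0$. Suppose that
$Z=\{s^F_g=0\}$ is compact and $Z\ne M$. Then there is a smooth function $u>0$,
equal to $1$ outside a compact set, with $s^F_{u^2g}>0$. It can be taken invariant
under a given compact group of isometries.
\end{lemma}

\begin{proof}
Choose a compact smooth domain $D\ne M$ whose interior contains $Z$. Every
component of $D$ has nonempty boundary, so we can solve $\Delta\varphi=-1$ on $D$
with zero boundary values. After cutting off and averaging over the group, we have
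an invariant $\varphi\in C_c^\infty(M)$ with $\Delta\varphi<0$ near $Z$. For small
$t>0$, the function $L_g(1+t\varphi)=s^F_g(1+t\varphi)-6t\Delta\varphi$ is positive
near $Z$. It is also positive elsewhere, because $s^F_g$ has a positive lower bound
on the rest of the support of $\varphi$.
\end{proof}

\subsection{The Taub--NUT metric}

On $\C^2$, with coordinates $\xi=(\xi_1,\xi_2)$, consider the Hopf map and the Hopf
connection
\[
 H(\xi)=\Bigl(\xi_1\bar\xi_2,\ \frac{|\xi_2|^2-|\xi_1|^2}2\Bigr)\in\R^3,\qquad
 \alpha_H=\frac{\operatorname{Im}(\bar\xi_1d\xi_1+\bar\xi_2d\xi_2)}{|\xi|^2}.
\]
Put $\rho=|H|=|\xi|^2/2$. For $m>0$, the Taub--NUT metric is
\begin{equation}\label{eq:taubnut}
 g_{TN}=V\,H^*g_E+4m^2V^{-1}\alpha_H^2,\qquad V=1+\frac m\rho .
\end{equation}
The origin is called the \emph{nut}. We shall use the functions
\[
 \phi=\frac m{\rho+m},\qquad \lambda=\frac{2m}{(\rho+m)^3}.
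\]
The following classical facts are verified in Appendix~\ref{app:taubnut}.

\begin{lemma}\label{lem:taubnut}
The metric $g_{TN}$ is smooth and Ricci-flat on $\C^2$. One half of its Weyl tensor
vanishes, and the other has eigenvalues $\lambda,-\lambda/2,-\lambda/2$. On
functions pulled back by $H$, its Laplacian is $V^{-1}\Delta_E$ away from the nut.
Moreover, $-\Delta\phi=\lambda\phi$.
\end{lemma}

By~\eqref{eq:tau}, the operator~\eqref{eq:conformal} of this metric is
$L=6(-\Delta-\tau\lambda)$. When $\tau<1$, a power of $\phi$ is a supersolution with
room to spare.

\begin{lemma}\label{lem:supersolution}
Let $0\le\tau<\nu<1$. There is $c_1>0$, independent of $m$, such that
\[
 (-\Delta-\tau\lambda)\phi^\nu\ge c_1\lambda\qquad\text{on }(\C^2,g_{TN}).
\]
\end{lemma}

\begin{proof}
We have $|\nabla\phi|^2/\phi^2=V^{-1}(\rho+m)^{-2}=\rho(\rho+m)^{-3}$. Put
$c_1=\min\{\nu-\tau,\nu(1-\nu)/2\}$. By the chain rule and $\phi^\nu\ge\phi$,
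\[
 (-\Delta-\tau\lambda)\phi^\nu
 =\frac{2m(\nu-\tau)+\nu(1-\nu)\rho}{(\rho+m)^3}\,\phi^\nu
 \ge\frac{2c_1\phi}{(\rho+m)^2}=c_1\lambda.\qedhere
\]
\end{proof}

\section{Filling a hyperbolic cusp}\label{sec:cusp}

In this section $F$ is an admissible weight. A \emph{cusp} is a surface
\[
 \cC=\{(x,y):x\in\R/\Z,\ y\ge y_0\},\qquad h=\frac{dx^2+dy^2}{y^2},\qquad y_0>0.
\]
To form the \emph{twisted filling} of $S^2\times\cC$, remove $S^2\times\{y>y_3\}$
for some large $y_3$ and attach $S^2\times D^2$ by the boundary map
\begin{equation}\label{eq:twist}
 (p,e^{2\pi ix})\longmapsto(R_{-2\pi x}\,p,\ x,\ y_3).
\end{equation}
The result is an $S^2$-bundle over a disk. The action of $G$ on the factor $S^2$
commutes with~\eqref{eq:twist}, so it extends to this bundle.

\begin{proposition}\label{prop:cusp}
For every cusp $\cC$ there are $y_0<y_1<y_2<y_3$ and a $G$-invariant metric
$\widehat g$ on the twisted filling with $s^F_{\widehat g}\ge0$ and
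\[
 \widehat g=\mu(y)^2(g_S+h)\qquad\text{for }y_0\le y\le y_2.
\]
Here $\mu>0$ is smooth, $\mu=1$ near $y_0$, $\mu''\le0$ on $[y_0,y_2]$, and
$\mu''<0$ on $[y_1,y_2]$. In particular, $s^F_{\widehat g}>0$ somewhere.
\end{proposition}

We first perform surgery on a very short circle in a conformally flat model. Then
we join this model to the cusp.

\subsection{A handle with two nuts}

Fix $0<b<1$. Let $B\subset\R^3$ be the closed ball of radius $b$ about the origin,
and put
\[
 Y=S^2\times\{\zeta\in\C:|\zeta|\le b\},\qquad v(X)=1-|X|^2.
\]

\begin{lemma}\label{lem:handle}
For all sufficiently small $m>0$ there is a $G$-invariant metric on $Y$ with
$s^F>0$ which, near $\partial Y$, is the pullback of the metric $v^2(g_E+dt^2)$ on
$B\times(\R/4\pi m\Z)$ under
\begin{equation}\label{eq:collar}
 (p,\zeta)\longmapsto(X,t)=\bigl(|\zeta|\,R_{-\arg\zeta}\,p,\ 2m\arg\zeta\bigr).
\end{equation}
\end{lemma}

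\begin{proof}
\step{Step 1: A circle action and its orbit map.}
Let the circle act on $Y$ by $(w,z,\zeta)\mapsto(e^{i\theta}w,z,e^{i\theta}\zeta)$.
This action commutes with $G$ and is free except at the two fixed points
$(0,\pm1,0)$. Put $c_0=b/4$. Choose a smooth function $c$ on $[0,b]$ with $c'>0$ on
$(0,b]$, with $c(r)=\sqrt{c_0^2+r^2}$ near $0$, and with $c(r)=r$ for $r\ge b/2$.
Define
\[
 \pi:Y\to B,\qquad \pi(w,z,\zeta)=\bigl(w\bar\zeta,\ z\,c(|\zeta|)\bigr).
\]
This map is smooth and $G$-equivariant. It sends the fixed points to
$n_\pm=(0,\pm c_0)$.

For $r>0$, the map $\pi$ fibers the hypersurface $|\zeta|=r$ over the ellipsoid with
semi-axes $r,r,c(r)$, and the fibers are orbits. Since $c'>0$, these ellipsoids
foliate the complement of the segment from $n_-$ to $n_+$, and $\pi$ is a submersion
on $\{\zeta\ne0\}$. The sphere $\zeta=0$ maps onto the segment, again with orbits as
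fibers. At its points with $w\ne0$, the differential $d\pi=(w\,d\bar\zeta,c_0\,dz)$
is onto. Thus $\pi$ is a principal circle bundle over $B\setminus\{n_\pm\}$.

Near $(0,1,0)$ we use the coordinates
\[
 \xi_1=w\sqrt{\frac{c+c_0}{1+z}},\qquad
 \xi_2=\zeta\sqrt{\frac{1+z}{c+c_0}},\qquad c=c(|\zeta|).
\]
They satisfy $\xi_1\bar\xi_2=w\bar\zeta$, $|\xi_1|^2=(1-z)(c+c_0)$ and
$|\xi_2|^2=(1+z)(c-c_0)$. Hence $\pi=n_++H(\xi)$, and the circle acts by scalar
multiplication. The antipodal map of $S^2$ transports this description to the other
fixed point.

Let $\rho$ be the distance to $\{n_+,n_-\}$ in $\R^3$. Fix $0<\kappa<b/8$ so small
that $\{\rho\circ\pi\le2\kappa\}$ lies in these two charts. There is a connection
form $\alpha$, of period $2\pi$ on the orbits, such that
\[
 \alpha=\alpha_H\quad\text{where }\rho\le\kappa,\qquad\qquad
 \alpha=d\arg\zeta\quad\text{where }|\zeta|\ge b/2.
\]
Indeed, we can patch with a partition of unity on $B$. Both prescriptions are
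$G$-invariant, so after averaging $\alpha$ is $G$-invariant. All these choices are
independent of $m$.

\step{Step 2: The metric.}
Fix $\nu\in(\tau,1)$, let $c_1$ be as in Lemma~\ref{lem:supersolution}, and put
$\chi_\kappa=\chi(\rho/\kappa-1)$. Omitting pullbacks by $\pi$, define
\[
 V=1+\frac{m\chi_\kappa}\rho,\qquad
 g_m=Vg_E+4m^2V^{-1}\alpha^2,\qquad
 u_m=v+\frac2{c_1}\,\chi_\kappa\Bigl(\frac m{\rho+m}\Bigr)^\nu .
\]
On each component of $\{\rho\le\kappa\}$, the metric $g_m$ is the Taub--NUT
metric~\eqref{eq:taubnut}. So $g_m$ is smooth on $Y$, and so is $u_m>0$, because
$\rho=|\xi|^2/2$ near each nut. Both are $G$-invariant. Where $|\zeta|\ge b/2$, we
have $\chi_\kappa=0$ and $\pi=|\zeta|R_{-\arg\zeta}\,p$. Thus $u_m^2g_m$ has the
required form near $\partial Y$.

\step{Step 3: Positivity.}
On $\{\rho\le\kappa\}$ we use Lemmas~\ref{lem:taubnut} and~\ref{lem:supersolution},
together with $\Delta_Ev=-6$ and $0<v\le1$. They give
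\[
 \tfrac16L_{g_m}u_m
 =6V^{-1}-\tau\lambda v+\frac2{c_1}(-\Delta-\tau\lambda)\phi^\nu
 \ge-\lambda+2\lambda>0.
\]
This holds for every $m$, and by continuity also at the nuts.

Cover the compact set $\{\rho\ge\kappa\}\subset B$ by finitely many compact sets,
each inside a trivialization of $\pi$. On each we have $\alpha=d\theta+\alpha_0$
with $\alpha_0$ a form on the base. In the coordinate $t=2m\theta$,
\[
 g_m=Vg_E+V^{-1}(dt+2m\alpha_0)^2.
\]
The coefficients do not depend on $t$. As $m\to0$ they converge smoothly to those
of $g_E+dt^2$, while $u_m\to v$ smoothly. Hence $L_{g_m}u_m\to-6\Delta_Ev=36$
uniformly on this set. By~\eqref{eq:conformal}, the metric $u_m^2g_m$ has $s^F>0$ for
small $m$.
\end{proof}

\subsection{The conformal correction along the cusp}

\begin{proof}[Proof of Proposition~\ref{prop:cusp}]
\step{Step 1: A collar with two cusp ends.}
For $r_0\ge1$ and $\ell>0$, consider on $S^2\times\R\times(\R/\ell\Z)$ the metric
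\[
 g_f=g_S+dr^2+f(r)^2dt^2,\qquad
 f(r)=\chi(-r-r_0)\,e^{r}+\chi(r-r_0)\,e^{-r}.
\]
Then $f\ge e^{|r|}$, with equality for $|r|\ge r_0+1$, and $f=2\cosh r$ for
$|r|\le r_0$. The function $f''-f$ is supported in $I=\{r_0\le|r|\le r_0+1\}$ and is
$O(e^{-r_0})$. The surface factor has curvature $K=-f''/f$. The scalar curvature of
$g_f$ is $2(1+K)$, and its Weyl tensor is $1+K$ times that of $S^2\times\R^2$.
Consequently
\begin{equation}\label{eq:error}
 s^F_{g_f}=0\quad\text{outside }I,\qquad\qquad
 f\,|s^F_{g_f}|\le C_1e^{-r_0}\quad\text{on }I,
\end{equation}
where $C_1$ depends only on $F$ and $\chi$. Fix $r_0$ with $2C_1e^{-r_0}<1$.

\step{Step 2: The conformal factor.}
Choose a smooth function $q:\R\to[0,1)$ such that
\begin{gather*}
 q=0\ \text{ for }r\le-r_0-3,\qquad q=1-3e^{-2r}\ \text{ for }r\ge r_0+2,\\
 q'>0\ \text{ for }r>-r_0-3,\qquad q'\ge\tfrac14\ \text{ on }I.
\end{gather*}
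This is possible because $I$ has length $2$ and $1-3e^{-2r_0-4}>1/2$. Put
\[
 u(r)=\int_r^\infty\frac{q(r')}{f(r')}\,dr'.
\]
Then $0<u\le2$ and $\Delta u=(fu')'/f=-q'/f$. By~\eqref{eq:error},
\[
 f\,L_{g_f}u=6q'+f\,s^F_{g_f}\,u\ge0 .
\]
So $u^2g_f$ has $s^F\ge0$. Neither $f$ nor $u$ depends on $\ell$.

\step{Step 3: The two ends.}
For $r\ge r_0+2$ we have $u=e^{-r}-e^{-3r}$. With $X=e^{-r}p$,
formula~\eqref{eq:flat} gives
\[
 u^2g_f=(1-|X|^2)^2(g_E+dt^2),\qquad 0<|X|\le b:=e^{-r_0-2}.
\]
Take $\ell=4\pi m$, where $m$ is small enough for Lemma~\ref{lem:handle} and
$y_0<e^{-r_0-3}/\ell$. Replace the region $r\ge r_0+2$ by the handle $Y$, using the
map~\eqref{eq:collar}.

Now put $x=t/\ell$ and $y=e^r/\ell$, and discard the region $y<y_0$. In these
coordinates the attaching map is~\eqref{eq:twist}, with $y_3=e^{r_0+2}/\ell$. For
$r\le-r_0-1$ we have $g_f=g_S+h$ and $y^2\partial_y^2u=\Delta u=-q'/f$. The function
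$u$ equals a constant $u_0$ near $y=y_0$. Divide the whole metric by $u_0^2$. The
proposition follows with $\mu=u/u_0$, $y_1=e^{-r_0-2}/\ell$ and
$y_2=e^{-r_0-1}/\ell$.
\end{proof}

\begin{remark}\label{rem:parity}
The loop $x\mapsto R_{-2\pi x}$ generates $\pi_1SO(3)=\Z/2$. Suppose that we start
from the product bundle over a compact connected surface and use the twisted
filling over $n$ disks. If the surface is closed, the resulting $SO(3)$-bundle has
$w_2=n\bmod2$. If the surface is a disk and $n$ is even, the given trivialization
over the boundary extends to the whole bundle.
\end{remark}

\section{Sphere bundles over surfaces}\label{sec:bundles}

We prove the existence part of Theorem~\ref{thm:main} for all admissible weights.

\begin{theorem}\label{thm:bundles}
Let $F$ be admissible. Every smooth $S^2$- or $\RP^2$-bundle over a closed
connected surface $\Sigma$ has a metric with $s^F>0$ that is invariant under a
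circle action as in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
\step{Step 1: The bundle types.}
The diffeomorphism groups of $S^2$ and $\RP^2$ deformation retract to $O(3)$ and
$SO(3)$, respectively~\cite{Smale,EE}, and $O(3)=SO(3)\times\{\pm1\}$. So each of
our bundles is of the form $S(E\otimes\mathcal L)$ or $S(E)/\{\pm1\}$. Here $E$ is
an oriented Euclidean bundle of rank three, $\mathcal L$ is a real line bundle, and
$S(\cdot)$ denotes the unit sphere bundle. The bundle $E$ is determined by
$w_2(E)\in H^2(\Sigma;\Z/2)=\Z/2$.

\step{Step 2: Oriented sphere bundles.}
Choose $n\ge3$ with $n\equiv w_2(E)\bmod2$, and remove $n$ points from $\Sigma$. The
remaining surface $\Sigma^\circ$ has a complete hyperbolic metric $h$ whose $n$ ends
are disjoint cusps. The metric $g_S+h$ on $S^2\times\Sigma^\circ$ has $s^F=0$. Fill
each cusp by Proposition~\ref{prop:cusp}. By Remark~\ref{rem:parity}, we obtain a
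$G$-invariant metric on $S(E)$ with $s^F\ge0$ everywhere and $s^F>0$ somewhere.
Lemma~\ref{lem:strict} turns it into a $G$-invariant metric with $s^F>0$. The fixed
points of $SO(2)\subset G$ are the two sections $z=\pm1$.

\step{Step 3: The remaining bundles.}
The metric is invariant under the fiberwise antipodal map, so it descends to
$S(E)/\{\pm1\}$. Next, let $\widetilde\Sigma\to\Sigma$ be the double cover defined by
$\mathcal L$. The bundle $S(E\otimes\mathcal L)$ is the quotient of the pullback of
$S(E)$ to $\widetilde\Sigma$ by the deck transformation composed with the antipodal
map. This is a free isometric involution of the lifted metric, so the metric
descends again. In both cases the action of $SO(2)$ descends to an effective action.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), apply Theorem~\ref{thm:bundles} to the maximum of the two
weights~\eqref{eq:weights}, with $\delta=\frac14-\eps$ and $\delta'=\frac1{24}-\eps$.
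For (2), note that $M$ is finitely covered by an oriented $S^2$-bundle over a closed
oriented surface. In this cover the fiber represents a nonzero rational homology
class of square zero, so the intersection form is indefinite. Now apply
Lemma~\ref{lem:endpoint} to the lifted metric.
\end{proof}

\section{Surgery}\label{sec:surgery}

Let $\Gamma$ be a point and $d=4$, or let $\Gamma=\R/T\Z$ and $d=3$. We write $g_0$
for the flat product metric on $\R^d\times\Gamma$ and $\rho$ for the distance to
$\{0\}\times\Gamma$. The first lemma below brings a metric into a standard form near
the surgery sphere. The second shows that an almost flat end can be attached to this
form. Both are proved in Appendix~\ref{app:gluing}.

\begin{lemma}\label{lem:flatten}
Let $F$ be a weight and suppose $s^F_g>0$ on $M$. Let $\Gamma\subset M$ be a point or
a framed embedded circle, and let $U$ be a neighborhood of $\Gamma$. Then $g$ can be
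changed on a compact subset of $U$, keeping $s^F>0$, so that it equals $v^2g_0$ on a
tube $\{\rho\le a\}\subset U$ compatible with the framing. Here $v>0$ and
$\Delta_{g_0}v<0$.
\end{lemma}

\begin{lemma}\label{lem:join}
Let $v>0$ be smooth on $\{\rho\le a\}$ with $\Delta_{g_0}v<0$. For every sufficiently
large $C$ there is $a_0\in(0,a/2)$ with the following property. If $\Psi$ is a smooth
superharmonic function on $\{a_0\le\rho\le a\}$ with $C\le\Psi\le2C$, then there is a
smooth positive superharmonic function on this set that equals $\Psi$ near
$\rho=a_0$ and equals $v$ near $\rho=a$.
\end{lemma}

\subsection{A handle with an almost flat end}

A circle of given length need not be short in the sense of Lemma~\ref{lem:handle}.
We therefore use a handle that contains many filled cusps, obtained as a cyclic cover
of one fixed manifold.

\begin{proposition}\label{prop:longhandle}
Let $F$ be admissible, and let $T,a_0,C>0$. There is a metric on $S^2\times\R^2$ with
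$s^F\ge0$ whose end is isometric to
\[
 \bigl(\{\rho\ge a_0\}\subset\R^3\times(\R/T\Z),\ \Psi^2g_0\bigr),\qquad
 C\le\Psi\le2C.
\]
The complement of $\{\rho>a_0\}$ is a copy of $S^2\times D^2$, attached to
$\{\rho=a_0\}=S^2\times(\R/T\Z)$ by the product identification.
\end{proposition}

\begin{proof}
\step{Step 1: A superharmonic function on the thrice-punctured sphere.}
Give $P=\C\setminus\{0,1\}$, with coordinate $\xi$, its complete conformal hyperbolic
metric $h$. Choose disjoint cusps $\cC_0,\cC_1,\cC_\infty$ at the three punctures. In
each of them, $e^{2\pi i(x+iy)}$ is a holomorphic coordinate centered at the
puncture. The function
\[
 \psi_0=\log\frac{|\xi-1|^2}{|\xi|}
\]
is harmonic, tends to $+\infty$ at $0$, and equals $2\pi y+O(1)$ on $\cC_\infty$.
Choose $c>1+\max_{\partial\cC_0}\psi_0$, and replace $\psi_0$ on $\cC_0$ by
$c+\vartheta(\psi_0-c)$. As $\vartheta$ is concave, the new function $\psi_0$ is
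smooth and superharmonic. It is constant near the puncture $0$.

\step{Step 2: Filling the cusp at $1$.}
Apply Proposition~\ref{prop:cusp} to $\cC_1$. Let $P'$ be $P$ with the part
$\{y>y_2\}$ of $\cC_1$ removed, and extend $\mu$ to $P'$ by $1$. Let $\chi_1$ be a
smooth function on $P'$ that vanishes near $\partial P'$ and equals $1$ outside the
annulus $\{y_1\le y\le y_2\}\subset\cC_1$. For a constant $A>0$ put
\[
 \psi=A\mu+\chi_1\psi_0 .
\]
Outside the annulus, both summands are superharmonic. On the compact annulus,
$\Delta_h\mu=y^2\mu''<0$. Also, $\psi_0$ is bounded below on $P'$. Hence, for large
$A$, the function $\psi$ is positive and superharmonic on $P'$. Fix such an $A$.

The metric $\psi^2(g_S+h)$ on $S^2\times P'$ has $s^F\ge0$ and equals
$A^2\widehat g$ near the boundary. It therefore extends over the twisted filling of
$\cC_1$. We obtain a metric with $s^F\ge0$ on an $S^2$-bundle $Z$ over
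$\C\setminus\{0\}$. Over a punctured neighborhood of $0$, this metric is a constant
multiple of $g_S+h$.

\step{Step 3: A cyclic cover.}
Let $N$ be odd, and pull $Z$ back by $\xi\mapsto\xi^N$. This is an $N$-fold covering
of $Z$, and we give it the lifted metric. The preimages of $\cC_0$ and $\cC_\infty$
are obtained by letting $x$ range over $\R/N\Z$. In the coordinates $(x/N,y/N)$, the
end at $0$ is again a cusp, and we fill it by a constant multiple of the metric of
Proposition~\ref{prop:cusp}. The result is an $S^2$-bundle $Z_N$ over $\C$ with
$s^F\ge0$.

This bundle has one twisted filling at $0$ and one at each $N$-th root of unity.
Their number $N+1$ is even. By Remark~\ref{rem:parity}, the product structure over
the end at $\infty$ extends to a trivialization $Z_N\cong S^2\times\R^2$.

\step{Step 4: The end at infinity.}
On this end put $\rho=Ty/N$ and $t=Tx/N\in\R/T\Z$. For large $N$ it contains
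$\{\rho\ge a_0\}$. By~\eqref{eq:flat}, the metric there is $(\psi/\rho)^2g_0$.
Multiply the metric of $Z_N$ by the square of $3CT/(4\pi N)$. On the end it becomes
$\Psi^2g_0$, where
\[
 \Psi=\frac{3C}2\cdot\frac{\psi}{2\pi y}.
\]
Now $\psi=2\pi y+O(1)$ with a bound independent of $N$, and $y\ge Na_0/T$ on
$\{\rho\ge a_0\}$. Hence $C\le\Psi\le2C$ there once $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
We may assume that $U$ is an open tubular neighborhood of the surgery sphere.

\step{Case I: Surgery on a circle.}
By Lemma~\ref{lem:flatten}, we may assume that $g=v^2g_0$ on a tube
$\{\rho\le a\}\subset U$ that is compatible with the framing, with
$\Delta_{g_0}v<0$. Take $C$ and $a_0$ from Lemma~\ref{lem:join}, and then take the
metric of Proposition~\ref{prop:longhandle}, where $T$ is the $g_0$-length of the
circle. The function $\Psi$ is superharmonic by~\eqref{eq:conformal}. Let $u$ be the
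function provided by Lemma~\ref{lem:join}. On $\{a_0\le\rho\le a\}$ we use the metric
$u^2g_0$, and we replace $\{\rho<a_0\}$ by the copy of $S^2\times D^2$ from
Proposition~\ref{prop:longhandle}. This gives a smooth metric on $M'$ with
$s^F\ge0$.

Let $U'\subset M'$ be the connected open set obtained from $U$ by the surgery. The
zero set of $s^F$ is a compact subset of $U'$, so Lemma~\ref{lem:strict}, applied to
$U'$, completes the proof.

\step{Case II: Surgery on two points.}
Apply Lemma~\ref{lem:flatten} at both points. Take $C$ large enough for
Lemma~\ref{lem:join} in both balls, and take $\eta>0$ smaller than both values of
$a_0$. On $\R^4\setminus\{0\}$, the function $\Psi=C(1+\eta^2/\rho^2)$ is harmonic
and lies in $[C,2C]$ for $\rho\ge\eta$. The metric $\Psi^2g_E$ has $s^F=0$, and its
two ends are interchanged by the isometry $X\mapsto\eta^2X/|X|^2$. Join one end to
each ball by Lemma~\ref{lem:join}, using a reflection if the framing requires it.
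Then finish as in Case~I.
\end{proof}

\subsection{Fundamental groups}

We use two classification results. Chen, Tang and Zhu~\cite[Corollary~1]{CTZ} proved
that a closed four-manifold with positive isotropic curvature has virtually free
fundamental group. Moreover, a closed connected oriented four-manifold with
$\bar k_g\le s_g/6$ and $s_g>0$ either admits a metric of positive isotropic
curvature or is homothetic to $\CP^2$; see~\cite{CR14} and~\cite[Theorem~1.3]{CaoLi}.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Theorems~\ref{thm:surgery} and~\ref{thm:bundles} show that (a) implies (b) and (d).

Assume (b), and consider a group with $n$ generators and finitely many relators. The
round sphere has $s^F>0$, and surgeries on pairs of points turn it into the connected
sum of $n$ copies of $S^1\times S^3$. Represent the relators by disjoint embedded
circles in this manifold. Surgery on them produces a closed oriented manifold with
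the given fundamental group, as in~\cite{Carr}. So (b) implies (c).

Now suppose that (a) fails, so that $\tau\ge1$. Let $W$ be a Weyl tensor, and let
$\omega\in\Lambda^+$ be an eigenvector for $\lambda=\lambda_{\max}(W_+)\ge0$. The
stabilizer $U(2)$ of $\omega$ rotates the plane $\omega^\perp\subset\Lambda^+$ and
acts on $\Lambda^-$ through all of $SO(3)$. The average $\overline W$ of $W$ over this
group therefore has $\overline W_-=0$, and $\overline W_+$ has eigenvalues
$\lambda,-\lambda/2,-\lambda/2$. Convexity and~\eqref{eq:tau} give
\[
 F(W)\ge F(\overline W)=6\tau\lambda\ge6\lambda_{\max}(W_+).
\]
The same holds for $W_-$. Thus $s^F_g>0$ implies $\lambda_{\max}(W_\pm)<s_g/6$, which
is the four-dimensional form of positive isotropic curvature~\cite{MM88}. Since
$\Z^2$ is not virtually free, both (c) and (d) fail.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
For $0\le\delta<1/4$, apply Theorem~\ref{thm:dichotomy} to the first weight
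in~\eqref{eq:weights}. For $\delta\ge1/4$, Lemma~\ref{lem:endpoint} gives
$\bar k_g\le s_g/6$, and the two classification results apply.
\end{proof}

In two classes of manifolds, positive scalar curvature already suffices for the
optimal pinching.

\begin{corollary}\label{cor:psc}
Let $M$ be a closed connected four-manifold with positive scalar curvature, and let
$F$ be admissible. If $M$ is symplectic, it admits a metric with $s^F>0$. If $M$ is
simply connected, it is homeomorphic to a manifold that admits such a metric.
\end{corollary}

\begin{proof}
In the symplectic case, $M$ is diffeomorphic to a blow-up of $\CP^2$ or of an
$S^2$-bundle over a surface~\cite{Liu,OO}. In the simply connected case, $M$ is
homeomorphic to $S^4$ or to a connected sum of copies of $\CP^2$,
$\overline{\CP}{}^2$ and $S^2\times S^2$; see~\cite[Section~2]{Bettiol17}. Apply
Theorems~\ref{thm:bundles} and~\ref{thm:surgery}.
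\end{proof}

Our results do not decide whether every closed four-manifold of positive scalar
curvature admits positive biorthogonal curvature, a question raised
in~\cite{CZ1,CZ2}. They suggest asking whether every such manifold admits $s^F>0$ for
all admissible $F$. They also do not determine the best constant for global pinching,
in which $\min_Mk_g$ is compared with $\max_M\bar k_g$.

\appendix

\section{The curvature of the Taub--NUT metric}\label{app:taubnut}

\begin{proof}[Proof of Lemma~\ref{lem:taubnut}]
The flat metric of $\C^2$ is $g_{\C^2}=(2\rho)^{-1}H^*g_E+2\rho\,\alpha_H^2$. Hence
\[
 g_{TN}=2m\,g_{\C^2}+H^*g_E-\frac{4m}{\rho+m}\,(\rho\,\alpha_H)^2 .
\]
The form $\rho\,\alpha_H$ is smooth, so $g_{TN}$ is smooth and equals $2m\,g_{\C^2}$
at the nut. By continuity, it suffices to check the other assertions on
$\C^2\setminus\{0\}$.

The volume density of $g_{TN}$ is a constant multiple of $V$, and the horizontal part
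of its inverse is $V^{-1}g_E^{-1}$. This gives the formula for the Laplacian. In
particular,
\[
 \Delta\phi=\frac\rho{\rho+m}\Bigl(\frac{2m}{(\rho+m)^3}
 -\frac{2m}{\rho(\rho+m)^2}\Bigr)=-\frac{2m^2}{(\rho+m)^4}=-\lambda\phi .
\]

Put $\beta=2m\alpha_H$. Then $d\beta=m\omega$, where $\omega$ is the area form of the
unit sphere for a suitable orientation. Orient $\R^3$ by $d\rho\wedge\omega$, so that
$d\beta=-*_EdV$. Consider the two-forms
\[
 \Omega=d\rho\wedge\beta+\rho(\rho+m)\,\omega,\qquad
 \Omega_i=dX_i\wedge\beta-V*_EdX_i\quad(i=1,2,3),
\]
and orient the four-manifold by $\Omega\wedge\Omega$. The forms $\Omega_i$ are
anti-self-dual, mutually orthogonal, and of length $\sqrt2$. They are closed, since
$d\Omega_i=dX_i\wedge*_EdV-dV\wedge*_EdX_i=0$. By Hitchin's
lemma~\cite[Lemma~6.8]{Hitchin}, such a triple is parallel. Thus $\Lambda^-$ is flat,
which means that $g_{TN}$ is Ricci-flat and $W_-=0$.

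The form $\Omega$ is the fundamental form of an orthogonal almost complex structure.
Its $(1,0)$-forms are spanned by $V\,d\rho+i\beta$ and the pullbacks of the
$(1,0)$-forms of $S^2$. This structure is integrable, because
$d(V\,d\rho+i\beta)=im\omega$ has type $(1,1)$. Moreover,
\[
 d\Omega=2\rho\,d\rho\wedge\omega=\frac2{\rho+m}\,d\rho\wedge\Omega ,
\]
so $\phi^2\Omega$ is closed. Therefore $\phi^2g_{TN}$ is K\"ahler, with scalar
curvature $s=-6\phi^{-3}\Delta\phi=6\lambda\phi^{-2}$. On a K\"ahler surface, $W_+$
has eigenvalues $s/6,-s/12,-s/12$; see~\cite{Derdzinski}. Rescaling to $g_{TN}$ gives
the eigenvalues $\lambda,-\lambda/2,-\lambda/2$.
\end{proof}

\section{Two gluing lemmas}\label{app:gluing}

\begin{proof}[Proof of Lemma~\ref{lem:flatten}]
If $\Gamma$ is a circle, parametrize it by arc length and represent the framing by an
orthonormal normal frame. The normal exponential map identifies a closed tube in $U$
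with $\{\rho\le a\}\subset\R^d\times\Gamma$, and $g=g_0$ at the points of $\Gamma$. For
$0<\eta<a/4$ put
\[
 g_\eta=g+\chi(\rho/\eta-1)(g_0-g).
\]
Below, $C$ denotes constants that do not depend on $\eta$ and do not grow when $a$ is
decreased. In product coordinates,
\[
 |g_\eta-g_0|\le C\rho,\qquad|\partial g_\eta|\le C,\qquad
 |\partial^2g_\eta|\le C/\eta .
\]
In particular, $|s^F_{g_\eta}|\le C/\eta$. Let $Q=\rho^2+\eta^2$ and
$\varphi=Q^{-1/4}$. Since $d\ge3$,
\[
 \Delta_{g_0}\varphi=-\frac d2Q^{-5/4}+\frac54\rho^2Q^{-9/4}\le-\frac14Q^{-5/4},
 \qquad|\Delta_{g_\eta}\varphi-\Delta_{g_0}\varphi|\le CQ^{-3/4}.
\]
Fix $a$ so small that $\Delta_{g_\eta}\varphi\le-\frac18Q^{-5/4}$ on the tube for all
$\eta<a/4$. Put
\[
 u=1+\eta\,\chi(2\rho/a-1)\,\varphi,\qquad\text{so that}\qquad
 1\le u\le1+\eta^{1/2}.
\]
We check that $L_{g_\eta}u>0$ for small $\eta$. On $\{\rho\le2\eta\}$ we have
$L_{g_\eta}u\ge C^{-1}\eta^{-3/2}-C\eta^{-1}>0$. On $\{2\eta\le\rho\le a/2\}$ we have
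$g_\eta=g$, $s^F_g>0$ and $\Delta_gu<0$. On $\{a/2\le\rho\le a\}$ we have $g_\eta=g$,
and $u\to1$ in $C^2$ as $\eta\to0$.

Thus $u^2g_\eta$ has $s^F>0$ and equals $g$ outside the tube. On the smaller tube
$\{\rho\le\eta\}$ it equals $v^2g_0$, with $v=1+\eta\varphi$ and $\Delta_{g_0}v<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:join}]
The function $\rho^{2-d}$ is harmonic for $\rho>0$. As $\Delta v<0$, we can fix
$\eps>0$ so small that
\[
 v_1=v+\eps\,\chi(4\rho/a-2)\,\rho^{2-d}
\]
is superharmonic on $\{0<\rho\le a\}$. It equals $v$ near $\rho=a$ and tends to
$+\infty$ as $\rho\to0$. Let $C>1+\max_{\rho=a/2}v_1$, and choose $a_0\in(0,a/2)$ with
$v_1>2C+1$ on $\{\rho=a_0\}$. Given $\Psi$, take the smoothed minimum
\[
 u=\Psi+\vartheta(v_1-\Psi)\qquad\text{on }\{a_0\le\rho\le a/2\}.
\]
Then $u=\Psi$ near $\rho=a_0$ and $u=v_1$ near $\rho=a/2$, and we extend $u$ by $v_1$.
At each point either $u=v_1$ or $u\ge\Psi-1$, so $u>0$. Finally, $0\le\vartheta'\le1$
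and $\vartheta''\le0$ give
\[
 \Delta u=(1-\vartheta')\Delta\Psi+\vartheta'\Delta v_1
 +\vartheta''\,|\nabla(v_1-\Psi)|^2\le0.\qedhere
\]
\end{proof}

\end{document}
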